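\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\vd}{\mathcal V^D}
\newcommand{\xd}{\mathcal X^D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Extension and trace for arbitrary symmetric L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a weighted Douglas identity for every symmetric L\'evy measure and every open set, and we determine exactly when the weight can be dropped. This gives the extension and trace theorem for all symmetric L\'evy measures on bounded sets with exterior cones, and for all unimodal ones under the volume density condition. We show that the latter condition does not suffice for general L\'evy measures. For arbitrary open sets we describe the trace space by a monotone limit of Douglas integrals.
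\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and a nonzero symmetric L\'evy measure $\nu$ on $\Rd$, so that
\[
\nu(\{0\})=0,\qquad \nu(-A)=\nu(A),\qquad \int_\Rd(1\wedge|z|^2)\,\nu(dz)<\infty .
\]
The measure may be finite, singular or carried by a proper subspace. We call it \emph{unimodal} if it has a radial and radially nonincreasing density. The associated operator is
\[
Lu(x)=\tfrac12\int_\Rd\big(u(x+z)+u(x-z)-2u(x)\big)\,\nu(dz).
\]
Put $\nu(x,A)=\nu(A-x)$ and $J(dx,dy)=dx\,\nu(x,dy)$. The measure $J$ is symmetric, and its marginals vanish on Lebesgue null sets.

Throughout, $D$ is open and $\emptyset\ne D\ne\Rd$. With $\Sigma=(\Rd\times\Rd)\setminus(D^c\times D^c)$, the energy of $u\colon\Rd\to\R$ is
\[
\cE_D[u]=\tfrac12\iint_\Sigma(u(x)-u(y))^2\,J(dx,dy),
\]
and $\vd=\{u:\cE_D[u]<\infty\}$. A weak solution of the Dirichlet problem
\begin{equation}\label{eq:Dp}
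Lu=0\ \text{ in }D,\qquad u=g\ \text{ on }D^c,
\end{equation}
is an extension $u\in\vd$ of $g$ that is $\cE_D$-orthogonal to all functions in $\vd$ vanishing on $D^c$. The \emph{extension problem} asks for which $g\colon D^c\to\R$ the quantity
\[
\cT_D[g]=\inf\{\cE_D[u]:u=g\text{ on }D^c\}
\]
is finite. These $g$ form the \emph{trace space}.

Bogdan, Grzywny, Pietruska-Pa\l uba and Rutkowski \cite[Theorem~2.3]{BGPR} proved that the infimum is attained at the Poisson integral of $g$ and equals a double integral $\cH_D[g]$ over $D^c\times D^c$. This is a nonlocal analogue of the formula of Douglas \cite{Dou}. They assume that $\nu$ is infinite and unimodal, with a positive $C^2$ density obeying derivative bounds, a scaling bound at zero and a bound on the decay at infinity. They also assume that $|\partial D|=0$ and that $D^c$ satisfies the volume density condition (VDC):
\begin{equation}\label{eq:VDC}
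|D^c\cap B(z,r)|\ge c_0|B(z,r)|,\qquad z\in\partial D,\ r>0,
\end{equation}
for some $c_0>0$. In \cite{BGPR2} they extended the identity to Sobolev--Bregman forms, for the same class of measures. To our knowledge these are the most general Douglas identities available for $\cE_D$.

For power kernels, explicit equivalent trace norms were found by Dyda and Kassmann \cite{DK}, Grube and Hensiek \cite{GH}, and Grube and Kassmann \cite{GK}. Foghem and Kassmann \cite{FK} study the abstract trace space for more general densities. In a line of work going back to Doob \cite{Doob}, Chen, Fukushima and Ying \cite{CFY} express the trace of a general symmetric Dirichlet form through Feller measures. For the form $\cE_\Rd$, their formula concerns quasi-continuous functions of finite energy in the whole space. In our problem the data matter only almost everywhere and need no smoothness inside $D^c$.

One would like the theorem of \cite{BGPR} to hold for all $\nu$ and $D$, or at least for all $\nu$ under the geometric assumptions of \cite{BGPR}. We show that both statements are false, and we prove the following instead.
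\begin{itemize}
\item For all $\nu$ and $D$ the identity holds once the energy is weighted by the probability of leaving $D$ by a jump. This yields a necessary and sufficient condition for the unweighted identity.
\item The condition holds for \emph{every} $\nu$ if $D$ is bounded and has an exterior cone at each boundary point, in particular if $D$ is bounded and Lipschitz.
\item It holds for \emph{every unimodal} $\nu$ under VDC alone.
\item For all $\nu$ and $D$, $\cT_D[g]$ is an increasing limit of explicit Douglas integrals.
\end{itemize}

Our proof of the weighted identity uses no regularity of harmonic functions. It rests on the ground state substitution, a standard device for Hardy inequalities; see Frank and Seiringer \cite{FS}. The second and third items require new results on the absence of continuous exit. Such results were known for the half-line by Millar \cite{Mil}, for isotropic processes in Lipschitz sets by Sztonyk \cite{Szt}, for isotropic stable processes under volume conditions by Wu \cite{Wu}, and in the setting of \cite[Appendix]{BGPR}. Wu also showed that the boundary may carry positive harmonic measure for stable processes. We do not estimate the interaction kernel, and we do not claim that our geometric conditions are necessary.

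Section~\ref{sec:main} states the results and Section~\ref{sec:prel} collects the tools. The weighted identity is proved in Section~\ref{sec:energy} and the extension problem is solved in Section~\ref{sec:ext}. Section~\ref{sec:jump} treats exit by a jump, and Section~\ref{sec:ex} contains the examples and counterexamples. Sobolev--Bregman forms are treated in the Appendix.

\section{Main results}\label{sec:main}

Let $X$ be the L\'evy process with triplet $(0,\nu,0)$. For open $U$ let $\tau_U=\inf\{t\ge0:X_t\notin U\}$. The Green operator of $D$ is $G_Df(x)=\EE^x\int_0^{\tau_D}f(X_t)\,dt$. For $x\in D$ put
\[
Ng(x)=\int_{D^c}g(z)\,\nu(x,dz),\qquad \kappa(x)=\nu(x,D^c).
\]
The Poisson kernel and the interaction measure are the measures on $D^c$ and $D^c\times D^c$ given by
\[
P_D(x,A)=G_DN\one_A(x),\qquad \gamma_D(dw,dz)=\int_D\nu(x,dw)P_D(x,dz)\,dx .
\]
In the setting of \cite{BGPR} their densities are the kernels used there. The Poisson extension $P_D[g]$ equals $g$ on $D^c$ and $\int g(z)P_D(x,dz)$ at $x\in D$; we set it to zero where the integral is undefined or, for signed $g$, not absolutely convergent. Let
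\[
\cH_D[g]=\tfrac12\iint_{D^c\times D^c}(g(w)-g(z))^2\,\gamma_D(dw,dz),\qquad \xd=\{g:\cH_D[g]<\infty\}.
\]
The central object is
\[
h=P_D[1].
\]
It equals $1$ on $D^c$, and for $x\in D$ it is the probability that $X$ leaves $D$ by a jump; see \eqref{eq:IW}. Define
\[
\cE_D^h[u]=\tfrac12\iint_\Sigma(u(x)-u(y))^2h(x)h(y)\,J(dx,dy),
\]
and agree that $0/0=0$. The first theorem has no assumptions on $\nu$ or $D$.

\begin{theorem}\label{th:weighted}
\begin{itemize}
\item[(i)] For every $u\colon\Rd\to\R$ we have $\cH_D[u|_{D^c}]\le\cE_D^h[u]\le\cE_D[u]$.
\item[(ii)] If $g\in\xd$, then $P_D[g^2]<\infty$ a.e. and
\[
\cE_D^h\big[P_D[g]/h\big]=\cH_D[g].
\]
\end{itemize}
\end{theorem}

So $\xd$ is always the trace space of the weighted form, and it always contains the trace space of $\vd$. The next theorem tells when the weight is superfluous.

\begin{theorem}\label{th:iff}
Consider the following statements.
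\begin{itemize}
\item[(a)] $\kappa\,(1-h)=0$ a.e. on $D$.
\item[(b)] $\cE_D[P_D[g]]=\cH_D[g]$ for all $g\in\xd$.
\item[(c)] $\cT_D[g]=\cH_D[g]$ for all $g\colon D^c\to\R$.
\end{itemize}
Then {\rm(a)} and {\rm(b)} are equivalent and imply {\rm(c)}. If $\nu$ has no atoms or $D$ is bounded, then all three are equivalent. If $D$ is bounded, they hold if and only if $h=1$ a.e.
\end{theorem}

To verify (a) we use the following geometric notion. An \emph{admissible cusp} is a set
\[
\mathcal C=\{y\in\Rd:\ |y|<r,\ -y\cdot e>\omega(|y-(y\cdot e)e|)\},
\]
where $r>0$, $|e|=1$, and $\omega\colon[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and subadditive, with $\omega(0)=0$ and
\begin{equation}\label{eq:omega}
\int_{|z|<1}\omega(|z|)^2\,\nu(dz)<\infty .
\end{equation}
\begin{description}
\item[C] There is a countable family of admissible cusps such that for each $z\in\partial D$ some member $\mathcal C$ satisfies $z+\mathcal C\subset D^c$.
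\end{description}
Linear $\omega$ satisfy \eqref{eq:omega} for every $\nu$. Hence \textbf{C} holds for every $\nu$ if each boundary point is the vertex of a truncated open cone in $D^c$. The cones need not be uniform in size or aperture.

\begin{theorem}\label{th:jump}
\begin{itemize}
\item[(i)] If \textbf{\upshape C} holds, then $h(x)=\PP^x(\tau_D<\infty)$ for a.e. $x\in D$. If $D$ is also bounded, then $h=1$ a.e.
\item[(ii)] If $\nu$ is unimodal and $D^c$ satisfies VDC, then $h=1$ everywhere.
\end{itemize}
\end{theorem}

Together these results give the extension and trace theorem.

\begin{corollary}\label{cor:main}
Assume that $D$ is bounded and satisfies \textbf{\upshape C}, or that $\nu$ is unimodal and $D^c$ satisfies VDC. Then the trace space of $\vd$ is $\xd$. For $g\in\xd$ the function $P_D[g]$ is a weak solution of \eqref{eq:Dp}, and every extension $u\in\vd$ of $g$ satisfies
\[
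\cE_D[u]=\cH_D[g]+\cE_D\big[u-P_D[g]\big].
\]
\end{corollary}

The two alternatives in the corollary cannot be merged.

\begin{theorem}\label{th:counter}
There are a symmetric L\'evy measure on $\R^2$ and a bounded open set $D\subset\R^2$ such that $D^c$ satisfies VDC, $|\partial D|=0$, and {\rm(a)}, {\rm(b)}, {\rm(c)} all fail.
\end{theorem}

Without assumptions on $D$, the space $\xd$ may be strictly larger than the trace space even for the fractional Laplacian; see Example~\ref{ex:points}. The extension problem still has a general answer. For $k=1,2,\ldots$ let $J_k$ be the restriction of $J$ to
\[
A_k=\{(x,y):|x|<k,\ |y|<k,\ |x-y|>1/k\}.
\]
It is finite and symmetric, so $J_k(dx,dy)=m_k(dx)\pi_k(x,dy)$ with a finite measure $m_k$ and an $m_k$-reversible Markov kernel $\pi_k$. On $D^c\times D^c$ put
\[
\gamma^{(k)}(dw,dz)=\sum_{n\ge1}\int_{(x_1,\ldots,x_n)\in D^n}J_k(dw,dx_1)\,\pi_k(x_1,dx_2)\cdots\pi_k(x_n,dz).
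\]
Let $\cH_D^{(k)}$ be defined as $\cH_D$, with $\gamma^{(k)}$ in place of $\gamma_D$.

\begin{theorem}\label{th:limit}
For all $\nu$, $D$ and $g\colon D^c\to\R$ we have $\cH_D^{(k)}[g]\uparrow\cT_D[g]$ as $k\to\infty$. The infimum defining $\cT_D[g]$ is attained.
\end{theorem}

Finally, the nonlinear identity of \cite{BGPR2} extends to both settings of Corollary~\ref{cor:main}. For $1<p<\infty$ let $F_p(a,b)=|b|^p-|a|^p-p|a|^{p-1}\operatorname{sgn}(a)(b-a)$.

\begin{theorem}\label{th:Bregman}
Assume that $h=1$ a.e. If the right-hand side below is finite, then $P_D[|g|^p]<\infty$ a.e. and $u=P_D[g]$ satisfies
\[
\iint_\Sigma F_p(u(x),u(y))\,J(dx,dy)=\iint_{D^c\times D^c}F_p(g(w),g(z))\,\gamma_D(dw,dz).
\]
\end{theorem}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Sets and functions are Borel. We write $B_r=B(0,r)$, $\delta(x)=\operatorname{dist}(x,D^c)$ and $(f,g)=\int fg\,dx$. The letters $c,C$ denote positive constants that may change from line to line. Let $u^{[M]}=(-M)\vee(u\wedge M)$. The increments of $u^{[M]}$ increase in modulus to those of $u$. Hence each of our quadratic forms, evaluated at $u^{[M]}$, increases to its value at $u$ as $M\to\infty$.

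\subsection{Stochastic process}\label{sec:proc}
For open $U$ and $\lambda\ge0$ let $G^U_\lambda f(x)=\EE^x\int_0^{\tau_U}e^{-\lambda t}f(X_t)\,dt$, and write $G_\lambda=G^D_\lambda$. These operators are symmetric on nonnegative functions. If $|A|=0$, then $N\one_A=0$ a.e. by the symmetry of $J$, so $P_D(x,A)=0$ for a.e. $x\in D$. Changing $g$ on a null set therefore affects none of our statements.

The compensation formula \cite[Section~O.5]{Ber} says that for nonnegative predictable $\Xi$,
\begin{equation}\label{eq:comp}
\EE^x\sum_{t:\,X_t\ne X_{t-}}\Xi(t,X_t)=\EE^x\int_0^\infty\!\!\int_\Rd\Xi(t,y)\,\nu(X_t,dy)\,dt .
\end{equation}
It gives the Ikeda--Watanabe formula
\begin{equation}\label{eq:IW}
P_D(x,A)=\PP^x(\tau_D<\infty,\ X_{\tau_D-}\in D,\ X_{\tau_D}\in A),\qquad x\in D,\ A\subset D^c .
\end{equation}
In particular $h=G_D\kappa\le1$ on $D$.

Let $\sigma_n$ be the exit time of $\{\delta>1/n\}$. By quasi-left continuity, $\sigma_n\uparrow\tau_D$ a.s. So $X$ keeps a positive distance from $D^c$ on compact subintervals of $[0,\tau_D)$. On $\{\tau_D<\infty\}$ there are a.s. two possibilities:
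\begin{itemize}
\item \emph{exit by a jump}: $\sigma_n=\tau_D$ for large $n$, and $X_{\tau_D-}\in D$;
\item \emph{continuous exit}: $\sigma_n<\tau_D$ for all $n$, and $X_{\tau_D-}=X_{\tau_D}\in\partial D$.
\end{itemize}
These facts also hold for symmetric L\'evy processes with a Gaussian part.

Let $H(r)=\int(1\wedge|z|^2/r^2)\,\nu(dz)$. Then $H(r)$ is nonincreasing and $r^2H(r)$ is nondecreasing. Pruitt \cite{Pru} proved that
\begin{equation}\label{eq:Pruitt}
c/H(r)\le\EE^0\tau_{B_r}\le C/H(r),\qquad r>0.
\end{equation}
In particular $\tau_D<\infty$ a.s. if $D$ is bounded.

\subsection{Dirichlet forms}
The form $\cE=\cE_\Rd$ on $\cF=\{v\in L^2(\Rd):\cE[v]<\infty\}$ is the regular Dirichlet form of $X$. Put $\cA_\lambda(u,v)=\cE(u,v)+\lambda(u,v)$ and $\cA_\lambda[u]=\cA_\lambda(u,u)$. For open $U$ let $\cF_U$ be the closure of $C_c^\infty(U)$ in $\cF$. It consists of the functions whose quasi-continuous versions vanish quasi-everywhere on $U^c$. We use the following facts from \cite[Sections~2.1, 2.3, 4.3, 4.4]{FOT}, where $\lambda>0$ and $f\in L^2(\Rd)$.
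\begin{description}
\item[D1] $G^U_\lambda f\in\cF_U$, and $\cA_\lambda(G^U_\lambda f,v)=(f,v)$ for all $v\in\cF_U$.
\item[D2] If $v\in\cF_U$, $w\in\cF$ and $|w|\le C|v|$ a.e., then $w\in\cF_U$.
\item[D3] If $\psi\in\cF$ is bounded and continuous, then $x\mapsto\EE^x[e^{-\lambda\tau_U}\psi(X_{\tau_U})]$ is the $\cA_\lambda$-orthogonal projection of $\psi$ onto $\cF_U^\perp$.
\end{description}
Combining D1 and D3 we get
\begin{equation}\label{eq:hit}
\int_\Rd f(x)\,\EE^x[e^{-\lambda\tau_U}\psi(X_{\tau_U})]\,dx=(f,\psi)-\cA_\lambda(G^U_\lambda f,\psi).
\end{equation}

\begin{lemma}\label{lem:inv}
Let $s\colon D\to[0,\infty]$ satisfy $\lambda G_\lambda s\le s$ for all $\lambda>0$. Let $B$ be one of the sets $\{s>0\}$ and $\{s=\infty\}$. Then $J(B\times(D\setminus B))=0$. If $\kappa=0$ a.e. on $B$, then $h=0$ a.e. on $B$.
\end{lemma}

\begin{proof}
The assumption gives $G_\lambda\one_B=0$ on $D\setminus B$. If $\kappa=0$ a.e. on $B$, then $(\one_B,G_\lambda\kappa)=(G_\lambda\one_B,\kappa)=0$. Letting $\lambda\to0$ proves the second claim.

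By symmetry, $G_\lambda\one_{D\setminus B}=0$ a.e. on $B$, so multiplication by $\one_B$ commutes with $G_\lambda$. By \cite[Theorem~1.6.1]{FOT}, for $0\le v\in C_c^\infty(D)$ we have $\one_Bv\in\cF_D$ and
\[
0=\cE(\one_Bv,\one_{D\setminus B}v)=-\iint_{B\times(D\setminus B)}v(x)v(y)\,J(dx,dy).
\]
Now let $v\uparrow\one_D$.
\end{proof}

The lemma applies to $s=G_Df$ for $f\ge0$. By the Markov property it also applies to $s=1-h$.

\section{Energy of Poisson integrals}\label{sec:energy}

We first make all the quantities finite. Let $D_n=\{x\in B_n:\delta(x)>1/n\}$ and
\[
N_n=\one_{D_n}N,\qquad \kappa_n=\one_{D_n}\kappa,\qquad R_n=G_{1/n},\qquad h_n=R_n\kappa_n .
\]
The function $\kappa_n$ is bounded and has bounded support, so $h_n\in\cF_D$. Also, $h_n=0$ on $D^c$ and $h_n\uparrow h$ on $D$.

The formula $\gamma_n(A\times A')=(N_n\one_A,R_nN_n\one_{A'})$ defines finite symmetric measures increasing to $\gamma_D$. If $\cH_n$ is the corresponding Douglas integral, then $\cH_n[g]\uparrow\cH_D[g]$. For bounded $g$,
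\begin{equation}\label{eq:Hn}
\cH_n[g]=(h_n,N_n(g^2))-(N_ng,R_nN_ng).
\end{equation}
Define
\[
\mathcal Q_n[u]=\tfrac12\iint_{D\times D}(u(x)-u(y))^2h_n(x)h_n(y)\,J(dx,dy)+\iint_{D_n\times D^c}(u(x)-u(y))^2h_n(x)\,J(dx,dy).
\]
The weights here increase to those of $\cE^h_D$.

\begin{lemma}\label{lem:key}
Let $u\colon\Rd\to\R$ be bounded and $g=u|_{D^c}$. If $h_nu\in\cF_D$, then
\[
\mathcal Q_n[u]=\cH_n[g]+\cA_{1/n}\big[h_nu-R_nN_ng\big].
\]
\end{lemma}

\begin{proof}
For real numbers $a,b,s,t$ we have
\begin{align*}
as^2-bt^2&=(s+t)(as-bt)-st(a-b),\\
(as-bt)^2&=(a-b)(as^2-bt^2)+ab(s-t)^2 .
\end{align*}
Take $a=h_n(x)$, $b=h_n(y)$, $s=u(x)$ and $t=u(y)$. The first identity gives $\cE[h_nu^2]<\infty$, so $h_nu^2\in\cF_D$ by D2. The second gives
\begin{equation}\label{eq:gs}
\cA_{1/n}[h_nu]=\cA_{1/n}(h_n,h_nu^2)+\tfrac12\iint_{D\times D}(u(x)-u(y))^2h_n(x)h_n(y)\,J(dx,dy).
\end{equation}
By D1, $\cA_{1/n}(h_n,h_nu^2)=(\kappa_n,h_nu^2)$. By D1 and \eqref{eq:Hn},
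\[
\cH_n[g]+\cA_{1/n}[h_nu-R_nN_ng]=(h_n,N_n(g^2))-2(h_nu,N_ng)+\cA_{1/n}[h_nu].
\]
Insert \eqref{eq:gs} and observe that
\[
(h_n,N_n(g^2))-2(h_nu,N_ng)+(\kappa_n,h_nu^2)=\iint_{D_n\times D^c}(u(x)-g(y))^2h_n(x)\,J(dx,dy).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weighted}]
(i) The second inequality holds because $h\le1$. For the first we may assume that $\cE_D^h[u]<\infty$ and, by truncation, that $|u|\le M$. Then
\[
|h_n(x)u(x)-h_n(y)u(y)|\le M|h_n(x)-h_n(y)|+(h_n(x)\wedge h_n(y))\,|u(x)-u(y)|.
\]
Since $(h_n(x)\wedge h_n(y))^2\le h(x)h(y)\one_{D\times D}(x,y)$, we get $\cE[h_nu]<\infty$. So $h_nu\in\cF_D$ by D2. Lemma~\ref{lem:key} gives $\cH_n[u|_{D^c}]\le\mathcal Q_n[u]\le\cE_D^h[u]$, and we let $n\to\infty$.

(ii) By (i) it suffices to prove the integrability and the bound
\begin{equation}\label{eq:upper}
\cE_D^h\big[P_D[g]/h\big]\le\cH_D[g].
\end{equation}
Suppose first that $|g|\le M$. Let $u_n=(R_nN_ng)/h_n$ on $D$ and $u_n=g$ on $D^c$. Since $|R_nN_ng|\le Mh_n$, we have $|u_n|\le M$ and $h_nu_n=R_nN_ng\in\cF_D$. Lemma~\ref{lem:key} yields $\mathcal Q_n[u_n]=\cH_n[g]\le\cH_D[g]$. Since $u_n\to P_D[g]/h$ on $\{h>0\}$, Fatou's lemma gives \eqref{eq:upper}.

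Now let $g\in\xd$ be arbitrary. We have
\[
\int_D\int_{D^c}\int_{D^c}(g(w)-g(z))^2\,P_D(x,dz)\,\nu(x,dw)\,dx<\infty .
\]
For a.e. $x$ with $\kappa(x)>0$ the inner integral is thus finite for some $w$, and so $P_D[g^2](x)<\infty$. In other words, $\kappa=0$ a.e. on $B=\{x\in D:G_DN(g^2)(x)=\infty\}$. By Lemma~\ref{lem:inv}, $h=0$ a.e. on $B$. But $h(x)=0$ means that $P_D(x,\cdot)=0$, so $|B|=0$.

Hence $P_D[g^{[M]}]\to P_D[g]$ a.e. We apply \eqref{eq:upper} to $g^{[M]}$ and use Fatou's lemma once more.
\end{proof}

\section{Solving the extension problem}\label{sec:ext}

\subsection{Removing the weight}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Let $B=\{x\in D:h(x)<1\}$. By Lemma~\ref{lem:inv},
\begin{equation}\label{eq:B}
J(B\times(D\setminus B))=0 .
\end{equation}

Assume (a). Then $J(B\times D^c)=0$, and $h=0$ a.e. on $B$ by the same lemma. So $P_D[g]=0$ a.e. on $B$, while $h=1$ off $B$, and $J$ does not connect $B$ with its complement. It follows that $\cE_D[P_D[g]]=\cE_D^h[P_D[g]/h]$, and Theorem~\ref{th:weighted}(ii) gives (b). Moreover, $B+z\subset B$ up to a null set for $\nu$-a.e. $z$. If $D$ is bounded, this forces $|B|=0$, that is, $h=1$ a.e.

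Assume (b). Taking $g=1$ we get $\int_D(1-h)^2\kappa\,dx\le\cE_D[h]=0$, which is (a). Statement (c) follows from (b) and Theorem~\ref{th:weighted}(i).

Assume (c). Let $\mathcal G\subset C_c^\infty(\Rd)$ be a countable family that separates points. For $g\in\mathcal G$ take extensions $u_k$ of $g|_{D^c}$ with $\cE_D[u_k]\to\cT_D[g]<\infty$. By Theorem~\ref{th:weighted}(i),
\[
0\le\cE_D[u_k]-\cE_D^h[u_k]\le\cE_D[u_k]-\cH_D[g]\to0 .
\]
We have $1-h(x)h(y)>0$ for $x\in B$. So along a subsequence,
\begin{equation}\label{eq:flat}
u_k(x)-u_k(y)\to0\quad\text{for $J$-a.e. }(x,y)\in B\times\Rd .
\end{equation}
Thus for a.e. $x\in B$, every $g\in\mathcal G$ is constant $\nu(x,\cdot)$-a.e. on $D^c$. If $\nu$ has no atoms, this forces $\kappa(x)=0$, and (a) holds.

Let $D$ be bounded instead. By \eqref{eq:B}, \eqref{eq:flat} and Fubini's theorem, there is $z\ne0$ with the following property. For a.e. $x\in B$ and both signs, $x\pm z\in B\cup D^c$ and $u_k(x)-u_k(x\pm z)\to0$, for all $g\in\mathcal G$. Starting from a.e. $x\in B$, follow the progressions $x+jz$ and $x-jz$, $j=1,2,\ldots$, until each first reaches $D^c$. By telescoping, every $g\in\mathcal G$ takes the same value at the two distinct endpoints. This is impossible, so $|B|=0$.
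\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{th:jump}, which is proved in Section~\ref{sec:jump}, statement (a) holds. So $P_D[g]$ minimizes $\cE_D$ among the extensions of $g$, with minimum $\cH_D[g]$. A minimizer is orthogonal to the functions in $\vd$ that vanish on $D^c$. The formula is then the Pythagorean theorem.
\end{proof}

\subsection{Arbitrary open sets}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $\cE^{(k)}_D$ be the form $\cE_D$ with $J_k$ in place of $J$. Let $(\xi_n)$ be the Markov chain with kernel $\pi_k$, and let $T=\inf\{n\ge0:\xi_n\in D^c\}$. By reversibility, $\gamma^{(k)}$ is symmetric. The chain has the finite invariant measure $m_k$, so by the Poincar\'e recurrence theorem it a.s. returns to $D^c$ from $m_k$-a.e. point of $D^c$. Hence $\gamma^{(k)}(A\times D^c)=J_k(A\times D)$ for $A\subset D^c$.

For bounded $g$ put $u(x)=\EE^x[g(\xi_T);T<\infty]$. Then $u=g$ on $D^c$ and $u=\pi_ku$ on $D$. If $v$ is any bounded extension of $g$, then
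\begin{align*}
\cE_D^{(k)}(u,v)&=\int_Dv\,(u-\pi_ku)\,dm_k+\iint_{D^c\times D}g(w)(g(w)-u(x))\,J_k(dw,dx)\\
&=\iint g(w)(g(w)-g(z))\,\gamma^{(k)}(dw,dz)=\cH_D^{(k)}[g].
\end{align*}
So $u$ minimizes $\cE_D^{(k)}$ among bounded extensions, and the minimum is $\cH_D^{(k)}[g]$. Since $\cE_D^{(k)}\le\cE_D^{(k+1)}\le\cE_D$, truncation shows that
\[
\cH_D^{(k)}[g]\le\cH_D^{(k+1)}[g]\le\cT_D[g]\quad\text{for all }g .
\]

It remains to construct an extension of energy at most $\Lambda=\sup_k\cH_D^{(k)}[g]$ when $\Lambda<\infty$. Let $u_k$ be the above minimizer for $J_k$ and the data $g^{[k]}$. Put $f_k(x,y)=\one_{A_k}(x,y)(u_k(x)-u_k(y))$. Then $\|f_k\|^2\le2\Lambda$ in $L^2(\Sigma,J)$. By weak compactness and Mazur's lemma, there are finite convex combinations $\sum_{j\ge k}c_{kj}f_j$ that converge $J$-a.e. on $\Sigma$ to some $f$ with $\|f\|^2\le2\Lambda$.

Let $v_k=\sum_{j\ge k}c_{kj}u_j$. Then $v_k\to g$ on $D^c$, and $v_k(x)-v_k(y)\to f(x,y)$ $J$-a.e. on $\Sigma$. Let $E\supset D^c$ be the set where $v_k$ has a finite limit. For $J$-a.e. $(x,y)\in\Sigma$, either both points lie in $E$ or neither does. So the function $u$ equal to $\lim v_k$ on $E$ and to $0$ elsewhere extends $g$, and $|u(x)-u(y)|\le|f(x,y)|$ $J$-a.e. on $\Sigma$. Thus $\cE_D[u]\le\Lambda$.
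\end{proof}

\section{Exit by a jump}\label{sec:jump}

\subsection{Arbitrary L\'evy measures}
We first show that almost no level set of a function of finite energy is charged upon exit. Translation invariance then transfers this to a prescribed graph.

\begin{lemma}\label{lem:level}
Let $Y\in\cF$ be continuous with compact support, and let $\tau_a$ be the exit time of $U_a=\{Y>a\}$. For a.e. $a>0$ we have
\[
\PP^x(\tau_a<\infty,\ Y(X_{\tau_a})=a)=0\quad\text{for a.e. }x .
\]
\end{lemma}

\begin{proof}
Fix a strictly positive $\phi\in L^1\cap L^2$. Define measures on $\R$ by
\[
\mu_a(A)=\int_\Rd\phi(x)\,\EE^x[e^{-\tau_a};\,Y(X_{\tau_a})\in A]\,dx .
\]
Their masses are at most $\int\phi$. We have to show that $\mu_a(\{a\})=0$ for a.e. $a>0$.

Let $w_a=G_1^{U_a}\phi$ and $e(a)=(\phi,w_a)$. For $a<b$ we have $w_b\in\cF_{U_a}$, so D1 gives
\[
\cA_1[w_a-w_b]=e(a)-e(b).
\]
Thus $e$ is nonincreasing, and $0\le e\le(\phi,\phi)$. Consequently,
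\begin{equation}\label{eq:l1}
\int_0^\infty\cA_1[w_a-w_{a+\eps}]\,da\le\eps\,(\phi,\phi).
\end{equation}

Let $\theta(s)=(1-|s|)_+$. For $a\ge\eps$ let $\psi_a=\theta((Y-a)/\eps)$. It is a Lipschitz function of $Y$ that vanishes where $Y=0$, so $\psi_a\in\cF$. Since $\int\theta'^2=2$ and $\int\theta^2=2/3$, we have $\int(\theta(s+t)-\theta(s))^2\,ds\le2(t^2\wedge1)$. By Fubini's theorem,
\begin{equation}\label{eq:l2}
\eps\int_\eps^\infty\cA_1[\psi_a]\,da\le\iint\big((Y(x)-Y(y))^2\wedge\eps^2\big)\,J(dx,dy)+\eps^2|\operatorname{supp}Y|=:\eta(\eps).
\end{equation}
By dominated convergence, $\eta(\eps)\to0$ as $\eps\to0$. This is where the absence of a Gaussian part is used.

Apply \eqref{eq:hit} with $\psi=\psi_a$ to the sets $U_a$ and $U_{a+\eps}$, and subtract. We get
\[
\mu_a(\{a\})\le\int\theta\Big(\frac{s-a}\eps\Big)\mu_a(ds)\le\mu_{a+\eps}\big((a-\eps,a+\eps)\big)+|\cA_1(w_a-w_{a+\eps},\psi_a)| .
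\]
Integrate over $a\in(\eps,M)$, where $\eps<1<M$. By the Cauchy--Schwarz inequality, \eqref{eq:l1} and \eqref{eq:l2},
\[
\int_\eps^M\mu_a(\{a\})\,da\le\int_0^{M+1}\mu_b\big((b-2\eps,b)\big)\,db+\sqrt{(\phi,\phi)\,\eta(\eps)} .
\]
The open intervals $(b-2\eps,b)$ decrease to the empty set, so the right-hand side tends to $0$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:jump}{\rm(i)}]
By Section~\ref{sec:proc}, we need to exclude continuous exit for a.e. starting point. Fix an admissible cusp $\mathcal C$ with parameters $r,e,\omega$, and an open ball $B$ of diameter $r$. Let
\[
S=\{z\in B\cap\partial D:z+\mathcal C\subset D^c\}.
\]
Countably many such sets cover $\partial D$, so it suffices to exclude continuous exit at $S$. We may assume that $S\ne\emptyset$ and that $e$ is the last coordinate vector. Write $x=(x',x_d)$ and
\[
f(x')=\sup_{z\in S}\big(z_d-\omega(|x'-z'|)\big),\qquad Z(x)=x_d-f(x'),\qquad\Omega=\{Z>0\}.
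\]
Then $|f(x')-f(y')|\le\omega(|x'-y'|)$.

If $x\in B$ and $Z(x)<0$, then $x\in z+\mathcal C\subset D^c$ for some $z\in S$. As $D\cap B$ is open, it follows that $D\cap B\subset\Omega$. On $S$ we have $Z\le0$ by the definition of $f$, and $Z\ge0$ because $S\subset\overline{D\cap B}$. So $Z=0$ on $S$.

We claim that
\begin{equation}\label{eq:graph}
\PP^x(\tau_\Omega<\infty,\ Z(X_{\tau_\Omega})=0)=0\quad\text{for a.e. }x\in\Omega .
\end{equation}
Let $\chi\in C_c^\infty(\Rd)$ equal $1$ on $B_R$, and put $Y=\chi\,(Z+1)$. By \eqref{eq:omega}, $Y\in\cF$. Inside $B_R$ the sets $\{Y>b+1\}$ and $\{Z>b\}$ coincide. Apply Lemma~\ref{lem:level} for $R=1,2,\ldots$ and use the local boundedness of paths. We find that for a.e. $b>-1$ and a.e. starting point, $X$ a.s. does not leave $\{Z>b\}$ at a point where $Z=b$. Since $\{Z>b\}=\Omega+be$, a single such $b$ gives \eqref{eq:graph} by translation.

Suppose that $X$ leaves $D$ continuously at a point of $S$. Then there is a rational $t<\tau_D$ such that $X$ stays in $D\cap B\subset\Omega$ during $[t,\tau_D)$. The process restarted at time $t$ therefore leaves $\Omega$ at a point where $Z=0$. For a.e. starting point, $X_t$ a.s. avoids the null set excluded in \eqref{eq:graph}. By the Markov property the event has probability zero.
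\end{proof}

\subsection{Unimodal L\'evy measures}
Without scaling assumptions there is no uniform lower bound on the chance of jumping to $D^c$ at a given scale. We use instead the fact that these chances are not summable over the scales.

\begin{proof}[Proof of Theorem~\ref{th:jump}{\rm(ii)}]
Write $\tau=\tau_D$. The constants $c,C$ below depend only on $d$ and $c_0$.

\textsc{Step 1. Basic bounds.} Let $c_1=2^{-d}c_0$. By VDC at a nearest boundary point,
\begin{equation}\label{eq:v1}
|D^c\cap B(y,\rho)|\ge c_1|B_\rho|,\qquad y\in D,\ \rho\ge2\delta(y).
\end{equation}
Let $\mathsf U_\rho$ be the uniform distribution on $B_\rho$. By unimodality, $\nu=\int\mathsf U_\rho\,m(d\rho)$ for a measure $m$ on $(0,\infty)$, and
\[
\nu(B_s^c)\le m([s,\infty))\le2\nu(B_{s/2}^c)\le CH(s).
\]
So \eqref{eq:v1} gives
\begin{equation}\label{eq:v2}
\kappa(y)\ge c_1\nu(B^c_{2\delta(y)}),\qquad y\in D.
\end{equation}
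We have $r^2H(r)=\int_0^r2s\,\nu(B_s^c)\,ds$, and this tends to $0$ as $r\to0$. Taking the logarithmic derivative, we get
\begin{equation}\label{eq:v3}
\int_0^1\frac{\nu(B_r^c)}{H(r)}\,\frac{dr}r=\infty .
\end{equation}

\textsc{Step 2. Time spent near the boundary.} The law of $X_t$ under $\PP^0$ is a mixture of the measures $\mathsf U_\rho$ and a point mass at $0$; see \cite{Wat}. Let $y\in D$, $\delta(y)\le r$ and $t=2\EE^0\tau_{B_{3r}}\le C/H(r)$. By \eqref{eq:v1}, L\'evy's maximal inequality and Markov's inequality,
\[
\PP^y(\tau\le t)\ge\PP^y(X_t\in D^c)\ge c_1\PP^0(|X_t|>2r)\ge\tfrac12c_1\PP^0(\tau_{B_{3r}}\le t)\ge c_1/4 .
\]
This has two consequences.

First, $\PP^y(\tau=\infty)\le1-c_1/4$ for all $y\in D$. By the Markov property, $\PP^y(\tau=\infty)\le(1-c_1/4)\PP^y(\tau>s)$ for all $s$. Letting $s\to\infty$ shows that $\tau<\infty$ a.s.

Second, run the process until it enters $\{\delta\le r\}$, wait for the time $t$, and repeat. In each round it leaves $D$ with conditional probability at least $c_1/4$, and it spends time at most $t$ in $\{\delta\le r\}$. Fix $x\in D$ and put $W(A)=G_D\one_A(x)$. We obtain
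\begin{equation}\label{eq:v4}
W(\{\delta\le r\})\le4t/c_1\le C/H(r),\qquad r>0 .
\end{equation}
We also recall that $\int\kappa\,dW=h(x)\le1$.

\textsc{Step 3. Crossing a layer.} Let $K\ge4$ and $r<\delta(x)/K$. If the exit is continuous, then $X$ enters $\{\delta\le Kr\}$ before $\tau$. So one of the following events occurs before $\tau$:
\begin{itemize}
\item[$E_1$:] $X$ visits $\{r\le\delta\le Kr\}$;
\item[$E_2$:] $X$ jumps from $\{\delta\ge Kr\}$ to $S_r=\{0<\delta<r\}$.
\end{itemize}

Let $M_r=\{r/2<\delta<2Kr\}$. By the strong Markov property, $W(M_r)\ge\PP^x(E_1)\,\EE^0\tau_{B_{r/2}}$. So $\PP^x(E_1)\le CH(r)W(M_r)$ by \eqref{eq:Pruitt}. By Fubini's theorem and \eqref{eq:v2},
\[
\int_0^1\nu(B^c_{4Kr})\,W(M_r)\,\frac{dr}r\le\log(4K)\int\nu(B^c_{2\delta(y)})\,W(dy)<\infty .
\]
Compare this with \eqref{eq:v3}, using $H(r)\le16K^2H(4Kr)$. It follows that $\liminf_{r\to0}H(r)W(M_r)=0$, and so
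\begin{equation}\label{eq:v5}
\liminf_{r\to0}\PP^x(E_1)=0 .
\end{equation}

To bound $\PP^x(E_2)$, let $\delta(y)\ge Kr$. The ball $B(y,\rho)$ misses $S_r$ unless $\rho\ge\delta(y)/2\ge2r$. For such $\rho$, by \eqref{eq:v1} and Fubini's theorem,
\[
c_1|B_{2r}|\,|S_r\cap B(y,\rho-2r)|\le\int_{S_r\cap B(y,\rho-2r)}|D^c\cap B(w,2r)|\,dw\le|B_{2r}|\,|D^c\cap B(y,\rho)| .
\]
The shell $B(y,\rho)\setminus B(y,\rho-2r)$ has volume at most $(2dr/\rho)|B_\rho|$. Dividing by $|B_\rho|$ and integrating against $m(d\rho)$, we get
\[
\nu(y,S_r)\le\min\big(\nu(y,S_r),\kappa(y)/c_1\big)+C\frac r{\delta(y)}H(\delta(y)).
\]
By \eqref{eq:comp}, $\PP^x(E_2)\le\int_{\{\delta\ge Kr\}}\nu(y,S_r)\,W(dy)$. The integral of the minimum tends to $0$ as $r\to0$ by dominated convergence, since $S_r\downarrow\emptyset$. By \eqref{eq:v4}, the integral of the last term is at most
\[
\sum_{j\ge0}\frac C{2^jK}H(2^jKr)\,W(\{\delta\le2^{j+1}Kr\})\le\frac CK .
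\]
Together with \eqref{eq:v5}, this shows that continuous exit has probability at most $C/K$. Since $K$ is arbitrary, $h(x)=1$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
On bounded Lipschitz sets, Corollary~\ref{cor:main} covers all symmetric stable operators of order less than $2$, including $-\sum_i(-\partial_i^2)^{\alpha/2}$, and all kernels of finite range. For the fractional Laplacian $\Delta^{\alpha/2}$, the modulus $\omega(t)=Mt^\beta$ is admissible if $\alpha/2<\beta\le1$. So the corollary also covers bounded sets of class $C^{0,\beta}$, whose complements may violate VDC.
\end{example}

\begin{example}\label{ex:points}
Let $d=1$, $L=\Delta^{\alpha/2}$ with $1<\alpha<2$, and $D=(-1,1)\setminus\{\pm(1-1/k):k\ge1\}$. We show that $\xd$ is strictly larger than the trace space.

On the $k$th component $I$ of $D$ on either side of $0$, the length $|I|$ is comparable to $k^{-2}$ and $\kappa$ is comparable to $k^\alpha$. For $v\in C_c^\infty(D)$, the fractional Morrey inequality gives
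\[
\sup_Iv^2\le C|I|^{\alpha-1}\iint_{I\times I}(v(x)-v(y))^2\,J(dx,dy).
\]
By the Cauchy--Schwarz inequality, $(\kappa,|v|)\le C(\sum_kk^{-2})^{1/2}\cE[v]^{1/2}$, and this extends to $v\in\cF_D$. For $v=h_n$ we get $(\kappa_n,h_n)\le C(\kappa_n,h_n)^{1/2}$. Hence $\gamma_D$ is finite, and $\xd$ contains all bounded functions.

Let $g$ be bounded and equal to $1$ and $-1$ on the two halves of each interval $I_j=(1+2^{-j},1+2^{1-j})$, $j\ge1$. For any extension $u$, the pairs in $(1-2^{-j},1)\times I_j$ contribute at least $c\,2^{j(\alpha-1)}$ to $\cE_D[u]$. So $\cT_D[g]=\infty$.
\end{example}

The remaining counterexample is based on the fact that jumps parallel to a flat piece of the boundary do not cross it. We start with Brownian motion and gradually trade its variance for small jumps. Before each trade we reshape the boundary, so that the exit takes place mostly through pieces parallel to the new jumps.

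\begin{proof}[Proof of Theorem~\ref{th:counter}]
\textsc{Step 1. The set.} Let $\ell_j=9^{-j}$. A \emph{$j$-cell} is a closed square of the grid $\ell_j\mathbb Z^2$. We construct increasing unions $K_j$ of $j$-cells, starting from $K_0=\R^2\setminus(-2,2)^2$. Let $V_j$ be the union of the closed vertical sides that separate a $j$-cell in $K_j$ from a $j$-cell not in $K_j$. We pass from $K_j$ to $K_{j+1}$ by one of three moves:
\begin{itemize}
\item \emph{idle}: $K_{j+1}=K_j$;
\item \emph{vertical}: to the middle ninth of each side in $V_j$, attach the adjacent $(j+1)$-cell not in $K_j$;
\item \emph{horizontal}: do the same with the coordinates interchanged.
\end{itemize}
Let $K$ be the closure of $\bigcup_jK_j$ and let $D=\R^2\setminus K$. In what follows, distances between sets are measured in the maximum norm. Whatever the moves, every point of $K$ is within distance $\sum_{i>j}\ell_i=\ell_j/8$ of $K_j$. In particular, $D$ contains $Q=(-1,1)^2$.

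If $z\in K$ and $3\ell_j\le r<27\ell_j$, then $B(z,r)$ contains a $j$-cell of $K_j$. Since $D$ is bounded, this gives VDC. It also shows that the open set $O=\bigcup_j\operatorname{int}K_j$ has positive lower density at every point of $K$. By the Lebesgue density theorem $|K\setminus O|=0$, and so $|\partial D|=0$.

\textsc{Step 2. Auxiliary processes.} Consider $Z=S+W$ with $Z_0$ uniform on $Q$. Here $S$ is a symmetric compound Poisson process, possibly zero, and $W$ is an independent Brownian motion with covariance $\operatorname{diag}(a,b)$, where $a,b>0$. Let $\tau_j$ be the entrance time of $Z$ to $K_j$, and let $p_j(Z)$ be the probability that this entrance is by a jump.

Let $G$ be the Green operator of $Z$ for $(-2,2)^2$ and let $\nu_Z$ be the finite L\'evy measure of $Z$. By \eqref{eq:comp} and symmetry, for every set $A$,
\begin{equation}\label{eq:land}
\PP(\text{a jump at a time }\le\tau_0\text{ lands in }A)\le\tfrac14\int G\one_Q(y)\,\nu_Z(y,A)\,dy\le C_Z|A| .
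\end{equation}
In particular,
\begin{equation}\label{eq:pn}
p_n(Z)\le p_j(Z)+C_Z|K_n\setminus K_j|,\qquad n\ge j .
\end{equation}

We claim that if all moves from some index $j_0$ onwards are vertical, then
\begin{equation}\label{eq:vert}
\lim_{n\to\infty}\PP(Z_{\tau_n}\in V_n)=0 .
\end{equation}
Indeed, for $j\ge j_0$ the set $V_{j+1}$ has the same length as $V_j$ and lies within distance $\ell_{j+1}$ of it. For $j>j_0$ the components of $V_j$ are segments of length at most $8\ell_j$, at mutual distances at least $\ell_j$. So the closed $(\ell_j/3)$-neighborhood $\Gamma_j$ of $V_j$ is a union of disjoint rectangles, which have finitely many shapes up to scaling. Moreover, $|\Gamma_j|\to0$, and $\Gamma_{j+1}$ lies within distance $4\ell_j/27<\ell_j/6$ of $V_j$.

Start $Z$ at a point of $\partial\Gamma_j$. Consider the event that, within time $\ell_j^2$, it makes no jump and goes once around the boundary of its rectangle, staying within distance $\ell_j/6$ of that boundary. By Brownian scaling and the support theorem, this has probability at least some $c>0$ independent of $j$ and of the point. On this event $Z$ avoids $\Gamma_{j+1}$. It also enters $K_j$, because each side in $V_j$ adjoins a $j$-cell of $K_j$.

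Let $j_0<m<n$. Suppose that $Z_{\tau_n}\in V_n$ and that no jump up to time $\tau_0$ lands in $\Gamma_m$. Then $Z$ enters $\Gamma_m,\ldots,\Gamma_n$ successively through their boundaries, no later than $\tau_n$. By \eqref{eq:land} and the strong Markov property,
\[
\PP(Z_{\tau_n}\in V_n)\le C_Z|\Gamma_m|+(1-c)^{n-m}.
\]
Letting $n\to\infty$ and then $m\to\infty$ proves \eqref{eq:vert}.

\textsc{Step 3. Trading variance for jumps.} Suppose that $K_j$ has been constructed and $p_j(Z)<1/2$. Make idle moves up to a large index $j_0$, and then vertical moves up to a large index $n$. The set $K_n$ lies within distance $\ell_{j_0}/8$ of the fixed polygonal set $K_j$. By \eqref{eq:pn} and \eqref{eq:vert}, we can choose $j_0$ and then $n$ so that
\[
p_n(Z)+\PP(Z_{\tau_n}\in V_n)<1/2 .
\]
Let $Z^r$ be obtained from $Z$ by replacing $a$ with $a/2$ and adding independent jumps $(r,0)$ and $(-r,0)$, each at rate $a/(4r^2)$. By Donsker's and Skorokhod's theorems, along a sequence $r\to0$ we can couple the processes so that they share $S$ and $Z^r\to Z$ locally uniformly a.s.

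Suppose that $Z$ enters $K_n$ continuously, at a point outside $V_n$. It keeps a positive distance from $K_n$ on compact subintervals of $[0,\tau_n)$. It a.s. visits the interior of $K_n$ immediately after $\tau_n$, since $Z_{\tau_n}$ lies in a cell of $K_n$. So the entrance time of $Z^r$ to $K_n$ tends to $\tau_n$. Near that time $S$ does not jump and $Z^r$ stays away from $V_n$. But every horizontal segment joining the complement of $K_n$ to $K_n$ meets $V_n$. So for small $r$ the process $Z^r$ does not enter $K_n$ by a jump. Therefore
\[
\limsup_{r\to0}p_n(Z^r)\le p_n(Z)+\PP(Z_{\tau_n}\in V_n)<1/2 ,
\]
and we fix $r$ with $p_n(Z^r)<1/2$. In the same way, horizontal moves allow us to halve $b$.

\textsc{Step 4. The limit.} Start with standard Brownian motion, for which $p_0=0$, and apply Step~3 alternately to $a$ and $b$. This determines the sets $K_j$. It also gives indices $j_k\to\infty$ and processes $Z^{(k)}$ with $p_{j_k}(Z^{(k)})<1/2$, whose Brownian covariances tend to zero geometrically. Their L\'evy measures increase to a symmetric measure $\nu$ with $\int|z|^2\,\nu(dz)=2$.

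Realize $X$ as the sum of all the independent compound Poisson processes that were added, started uniformly on $Q$. Realize $Z^{(k)}$ as the $k$th partial sum plus its Brownian part. By Doob's inequality and the Borel--Cantelli lemma, $Z^{(k)}\to X$ locally uniformly a.s.

Suppose that $X$ leaves $D$ by a jump. Then it keeps a positive distance from $K$ on $[0,\tau_D)$. Also $X_{\tau_D}\in O$ a.s., because $|K\setminus O|=0$. So for large $k$ the process $Z^{(k)}$ enters $K_{j_k}$ by a jump at the time $\tau_D$. By Fatou's lemma,
\[
\frac1{|Q|}\int_Qh(x)\,dx\le\liminf_{k\to\infty}p_{j_k}(Z^{(k)})\le\frac12 .
\]
By Theorem~\ref{th:iff}, statements (a), (b) and (c) fail.
\end{proof}

\appendix
\section{Sobolev--Bregman forms}

We follow the scheme of \cite{BGPR,BGPR2}, which derives the Douglas identity from a Hardy--Stein identity. Martingale proofs of Hardy--Stein identities were given by Bogdan, Kutek and Pietruska-Pa\l uba \cite{BKP} and, for general symmetric Dirichlet forms, by Klimsiak and Rozkosz \cite{KR}. We include a short proof that applies to every $\nu$.

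\begin{proof}[Proof of Theorem~\ref{th:Bregman}]
We have $F_p(a,b)\ge|b|^p/2-C_a$. Hence $P_D[|g|^p]<\infty$ a.e., by the argument in the proof of Theorem~\ref{th:weighted}(ii). For convex $\Phi$ with locally absolutely continuous derivative put
\[
F_\Phi(a,b)=\Phi(b)-\Phi(a)-\Phi'(a)(b-a)=\int_a^b(b-s)\Phi''(s)\,ds .
\]
By monotone convergence, it suffices to prove the identity with $F_\Phi$ in place of $F_p$, where $\Phi''\ge0$ is continuous and compactly supported. Such $\Phi$ is Lipschitz.

Write $\tau=\tau_D$ and fix $x\in D$ with $h(x)=1$ and $P_D[|g|](x)<\infty$. Let $M$ be the c\`adl\`ag martingale closed by $g(X_\tau)$ under $\PP^x$. By \eqref{eq:IW} and the strong Markov property, $M_T=u(X_{T\wedge\tau})$ a.s. for each finite stopping time $T$.

Since $X$ has no Gaussian part, $M-M_0$ is an integral against the compensated jump measure of $X$ \cite[Theorem~III.4.34]{JS}. So $M$ is purely discontinuous and jumps only when $X$ does. For fixed $t$ we have $M_{t-}=M_t$ and $X_{t-}=X_t$ a.s. The predictable set $\{t\le\tau:M_{t-}\ne u(X_{t-})\}$ thus has Lebesgue measure zero a.s. By \eqref{eq:comp}, it contains no jump time of $X$.

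It\^o's formula, localization and \eqref{eq:comp} now give
\[
P_D[\Phi(g)](x)-\Phi(u(x))=\EE^x\sum_{t\le\tau}F_\Phi(u(X_{t-}),u(X_t))=G_D\Theta(x),
\]
where $\Theta(y)=\int F_\Phi(u(y),u(y'))\,\nu(y,dy')$. Consequently, for $w\in D^c$,
\[
\int_{D^c}F_\Phi(g(w),g(z))\,P_D(x,dz)=F_\Phi(g(w),u(x))+G_D\Theta(x).
\]
Integrate this against $J(dx,dw)$ over $D\times D^c$. The left-hand side gives the Douglas integral. The first term on the right gives the part of the energy coming from $D^c\times D$. The second gives $(\kappa,G_D\Theta)=(G_D\kappa,\Theta)=\int_D\Theta\,dy$, which is the part coming from $D\times\Rd$.
\end{proof}

\end{document}
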